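\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\C}{\mathrm{C}^*}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
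\newcommand{\h}{\mathrm{ht}}
\newcommand{\dr}{\mathrm{dr}}
\newcommand{\nuc}{\mathrm{nuc}}
\newcommand{\rcp}{\mathrm{rcp}}
\newcommand{\rqd}{\mathrm{rqd}}
\newcommand{\hqd}{\mathrm{hqd}}
\newcommand{\rrq}{\mathrm{rrq}}
\newcommand{\hrq}{\mathrm{hrq}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}

\title{Brown--Voiculescu entropy, traces and random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a variational principle for the contractive coloured entropy of Jacelon and Neagu on simple, separable, unital, nuclear, $\Z$-stable $\C$-algebras, for an arbitrary nonempty trace simplex and without the UCT. It uses a strengthening of their quasidiagonal entropy. Some such change is necessary: we show that their formula, stated for finitely many extremal traces, fails for an algebra with a unique trace. We also prove that infinite Brown--Voiculescu entropy is generic among the automorphisms, and among the unital endomorphisms, of every simple, separable, unital, infinite-dimensional $\C$-algebra. As by-products, we answer a question of Kerr and Li and disprove a conjecture of Brown on type $\mathrm{I}$ algebras.
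\end{abstract}

\maketitle

\section*{Introduction}

The Brown--Voiculescu entropy $\h(\alpha)$ of an endomorphism $\alpha$ of a $\C$-algebra \cite{Voiculescu95,Brown99} records how fast the rank of a completely positive approximation must grow if it is to remain accurate on longer and longer orbit segments. Jacelon and Neagu \cite{JN} restricted the approximations to those that witness finite nuclear dimension or finite decomposition rank. This gives the coloured entropy $\h_\nuc$ and the contractive coloured entropy $\h_\dr$, with $\h\le\h_\nuc\le\h_\dr$. The present article takes up the two main theorems of \cite{JN}.

The first of these is a variational principle. For a quasidiagonal trace $\tau$, let $\hqd_\tau(\alpha)$ be the growth rate of approximately multiplicative finite-dimensional models of $\tau$. It is asserted in \cite[Theorem A]{JN} that $\h_\dr(\alpha)=\sup_\tau\hqd_\tau(\alpha)$ whenever $A$ is simple, separable, unital, nuclear, $\Z$-stable and not AF, satisfies the universal coefficient theorem (UCT), and has finitely many extremal traces. Question (4) of \cite[Section 7]{JN} asks for an extension to all trace spaces.

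It turns out that this formula has to be amended before it can be extended (see Theorem~\ref{thm:B}). A quasidiagonal model is free to ignore a corner of small trace, and such corners can carry all of the entropy. We therefore ask that the model come with a map back to the von Neumann algebra $\pi_\tau(A)''$, which is approximately its adjoint and approximately undoes it. The growth rate of these models is the \emph{reversible quasidiagonal entropy} $\hrq_\tau(\alpha)$ of Definition~\ref{defn:rev}. Its definition involves no colours, no order zero maps and no maps into $A$. With this quantity, the variational principle holds for every trace simplex.

\begin{mainthm}\label{thm:A}
Let $A$ be a simple, separable, unital, nuclear, $\Z$-stable $\C$-algebra that has a trace and is not AF. Every endomorphism $\alpha$ of $A$ satisfies
\[
\h_\dr(\alpha)=\max_{\tau\in T(A)}\hrq_\tau(\alpha).
\]
If $\partial_eT(A)$ is finite, then the maximum is attained at an extremal trace.
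\end{mainthm}

The difficulty is that tolerances must not depend on the length of the orbit segment, and the uniqueness theorem of \cite{BBSTW} used in \cite{JN} gives no such control. We keep the division into two colours by means of $h$ and $1-h$ from \cite{SWW,BBSTW}, but construct the required approximate equivalences directly. The main step merges many approximate intertwiners into one by tensoring them with random matrices. This device descends from \cite{Haagerup85}. It was used for the comparison of projections by Haagerup and Thorbj{\o}rnsen \cite{HT99}, and for sums of commutators in $\Z$-stable algebras by Ozawa \cite{Ozawa13}.

Random matrices also give lower bounds. Sixteen contractions can require approximations of arbitrarily large rank at a fixed tolerance, a phenomenon familiar from Pisier's work on exact operator spaces \cite{Pisier95}. We show that even very slow dynamics can place such configurations along an orbit.

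\begin{mainthm}\label{thm:B}
\leavevmode
\begin{enumerate}
\item There is a separable, unital, type $\mathrm{I}$ $\C$-algebra with an inner automorphism of infinite Brown--Voiculescu entropy.
\item Every unital $\C$-algebra that absorbs the universal UHF-algebra $\Q$ has an inner automorphism $\alpha$ such that $\h_\dr(\alpha)=\h(\alpha)=\infty$, while $\hqd_\tau(\alpha)=0$ for all quasidiagonal traces $\tau$.
\end{enumerate}
\end{mainthm}

Part (i) disproves Brown's conjecture that inner automorphisms of type $\mathrm{I}$ algebras have zero entropy (see \cite{Brown04} and \cite[Section 1]{KerrLi05}). Part (ii), applied to the tensor product of $\Q$ with an irrational rotation algebra, is a counterexample to \cite[Theorem A]{JN}. Remark~\ref{rmk:gap} locates the gap in the proof given there.

The second main theorem of \cite{JN} concerns generic behaviour. Kerr \cite{Kerr07} constructed a simple AF-algebra whose generic automorphism has infinite entropy. In \cite[Theorem B]{JN} this is proved for classifiable algebras with a unique state on $K_0$ whose extremal traces form a compact manifold of dimension at least two, along with a version for endomorphisms preserving that manifold. In both cases the entropy comes from the action on traces, so algebras such as $\Z$, $\mathcal O_2$ and the UHF-algebras are out of reach. We remove all assumptions on traces, $K$-theory and regularity.

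\begin{mainthm}\label{thm:C}
Let $A$ be a simple, separable, unital, infinite-dimensional $\C$-algebra. There is a $G_\delta$ set $\mathcal E$ of unital endomorphisms of $A$ on which $\h_\dr=\h_\nuc=\h=\infty$, such that $\mathcal E\cap\Aut(A)$ is dense in $\Aut(A)$ and $\mathcal E$ meets every approximate unitary equivalence class of unital endomorphisms in a dense subset of that class.
\end{mainthm}

In particular, $\mathcal E$ is dense among all unital endomorphisms, and also among those that preserve $\partial_eT(A)$. Kerr and Li showed that the generic automorphism of $\Z$, of $\mathcal O_2$ or of a UHF-algebra has \emph{zero} contractive approximation entropy \cite[Section 8]{KerrLi05}. They asked whether the Brown--Voiculescu entropy of an automorphism of an exact $\C$-algebra can exceed its contractive approximation entropy \cite[Question 4.5]{KerrLi05}. By Theorem~\ref{thm:C} it can, and for these algebras it generically does.

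\subsection*{Organisation}
Section~\ref{sect:prelim} fixes notation and prepares the random matrix estimates. Reversible quasidiagonal entropy is introduced and bounded by $\h_\dr$ in Section~\ref{sect:rev}. Theorems~\ref{thm:A}, \ref{thm:B} and \ref{thm:C} are proved in Sections~\ref{sect:var}, \ref{sect:inner} and \ref{sect:typical}, respectively; the last two of these sections do not depend on Sections~\ref{sect:rev} and \ref{sect:var}. Section~\ref{sect:questions} lists some problems that remain.

\section{Preliminaries}\label{sect:prelim}

\subsection{Notation}
\begin{itemize}
\item The abbreviations cp, cpc and ucp have their usual meaning. A \emph{symmetry} is a self-adjoint unitary.
\item Traces are tracial states, except for the unnormalised trace $\Tr$ on $\M_k$. For $\tau\in T(A)$ we put $M_\tau=\pi_\tau(A)''$ and identify it with a central summand $z_\tau A^{**}$. Traces are extended normally to $A^{**}$, and $T(A\otimes\Q)$ is identified with $T(A)$.
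\item The \emph{rank} of $F=\bigoplus_i\M_{k_i}$ is $k=\sum_ik_i$, and we regard $F$ as a subalgebra of $\M_k$. We write $1_i$ for the unit of the $i$th block and $\psi_i$ for the $i$th component of a map $\psi$ into $F$.
\item A \emph{test set} in a unital $\C$-algebra is a finite set $\cF$ of self-adjoint contractions with $1\in\cF$. We put $\cF^+=\cF\cup\{a^2\mid a\in\cF\}$ and $\cF^\alpha_n=\bigcup_{j=0}^{n-1}\alpha^j(\cF)$. Both are test sets, and $(\cF^+)^\alpha_n=(\cF^\alpha_n)^+$.
\item The set $\End_1(A)$ of unital endomorphisms and the group $\Aut(A)$ carry the point-norm topology. Both are Polish spaces if $A$ is separable.
\end{itemize}

\subsection{Ranks and entropies}
Let $A\subseteq\cB(\cH)$ be unital, let $\cF\subseteq A$ be finite and let $\eps>0$. Each of the following numbers is the least rank of a finite-dimensional $\C$-algebra $F$ admitting a cpc map $\psi\colon A\to F$ and the stated further data, or $\infty$ if there is none.
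\begin{itemize}
\item $\rcp(\cF,\eps)$: a cpc map $\varphi\colon F\to\cB(\cH)$ with $\|\varphi\psi(a)-a\|\le\eps$ for $a\in\cF$.
\item $r_\dr(d,\cF,\eps)$: such a map $\varphi$ with values in $A$, and a decomposition $F=F^{(0)}\oplus\dots\oplus F^{(d)}$ for which each $\varphi|_{F^{(j)}}$ has order zero.
\item $\rqd_\tau(\cF,\eps)$: a trace $\tau_F$ on $F$ such that $|\tau_F\psi(a)-\tau(a)|\le\eps$ and $\|\psi(ab)-\psi(a)\psi(b)\|\le\eps$ for $a,b\in\cF$.
\end{itemize}
The entropy of an endomorphism $\alpha$ associated with a rank function $r$ is
\begin{equation}\label{eq:entropy}
\sup_{\cF,\eps}\ \limsup_{n\to\infty}\frac1n\log r(\cF^\alpha_n,\eps).
\end{equation}
The functions $\rcp$, $r_\dr(\dr(A),\cdot,\cdot)$ and $\rqd_\tau$ give $\h$, $\h_\dr$ and $\hqd_\tau$, with $\h_\dr=\infty$ if the decomposition rank $\dr(A)$ is infinite. The analogue of $\h_\dr$ for nuclear dimension is $\h_\nuc$. All we need to know about it is that $\h\le\h_\nuc\le\h_\dr$ \cite[Proposition 2.3]{JN}. For every rank function in this article, linearity shows that it is enough to use test sets in \eqref{eq:entropy}.

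We record a standard fact about polar decompositions.

\begin{lemma}\label{lemma:polar}
Let $z$ and $c\ge0$ be elements of a $\C$-algebra $D$, with $c$ dominated by a multiple of $zz^*$, and let $z=|z^*|v$ be the polar decomposition in $D^{**}$. Then $y=c^{1/2}v$ lies in $D$, $yy^*=c$ and $\|y-z\|\le\|c-zz^*\|^{1/2}$.
\end{lemma}

\begin{proof}
The first two claims hold because $c^{1/2}\in\overline{D|z^*|}$, and the third because $\|c^{1/2}-|z^*|\|\le\|c-zz^*\|^{1/2}$.
\end{proof}

\subsection{Random matrices}
Random matrices enter only through the following theorem.

\begin{theorem}[Haagerup--Thorbj{\o}rnsen \cite{HT05}]\label{thm:HT}
Let $\mathcal C$ be the unital $\C$-algebra generated by a finite free semicircular (or circular) family, or the reduced $\C$-algebra of a finitely generated free group. Then $\mathcal C$ embeds unitally in $\prod_N\M_N/\bigoplus_N\M_N$.
\end{theorem}

The next lemma is a version of estimates from \cite{HT99} and \cite[Section 3]{Ozawa13}. What matters is that the bounds do not depend on $r$.

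\begin{lemma}\label{lemma:free}
Let $r\in\N$ and let $p\in\Q$ be a projection of trace $\mu>0$. There are bounded sequences $(c_{s,N})_N$ in $\Q p$, for $1\le s\le r$, with the following property. Let $a_1,\dots,a_r$ belong to a unital nuclear $\C$-algebra $E$, put $C=\sum a_s^*a_s$ and $R=\sum a_sa_s^*$, and let $x$ be the class of $(\sum_sa_s\otimes c_{s,N})_N$ in $\ell^\infty(E\otimes\Q)/c_0(E\otimes\Q)$. Then, for $0<\theta<1$,
\begin{align*}
\|x\|&\le\|C\|^{1/2}+\|R\|^{1/2},\\
x^*x&\ge(1-\theta)(C-\theta^{-1}\mu\|R\|)\otimes p,\\
xx^*&\ge(1-\theta)(\mu R-\theta^{-1}\|C\|)\otimes1.
\end{align*}
\end{lemma}

\begin{proof}
Write $\mu=m/n$. On a full Fock space, take the creation operators $\ell_{s,ij}$ and $\tilde\ell_{s,ij}$ of an orthonormal family, where $s\le r$, $i\le n$ and $j\le m$. The operators $\ell_{s,ij}+\tilde\ell_{s,ij}^*$ form a free circular family; let $\mathcal C$ be the unital $\C$-algebra they generate. The $n\times m$ matrices $\ell_s=n^{-1/2}(\ell_{s,ij})_{i,j}$ and the $m\times n$ matrices $\tilde\ell_s=m^{-1/2}(\tilde\ell_{s,ij})_{j,i}$ satisfy $\ell_s^*\ell_t=\delta_{st}1_m$ and $\tilde\ell_s^*\tilde\ell_t=\delta_{st}1_n$, and $c_s=\ell_s+\mu^{1/2}\tilde\ell_s^*$ has entries in $\mathcal C$.

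Now $\sum a_s\otimes c_s=L+\mu^{1/2}\tilde L^*$, where $L=\sum a_s\otimes\ell_s$ and $\tilde L=\sum a_s^*\otimes\tilde\ell_s$ satisfy $L^*L=C\otimes1_m$ and $\tilde L^*\tilde L=R\otimes1_n$. The three estimates for this element, with $1_m$ in place of $p$, follow from the triangle inequality and from
\[
(X+Y)^*(X+Y)\ge(1-\theta)(X^*X-\theta^{-1}Y^*Y).
\]
As $E$ is nuclear, Theorem~\ref{thm:HT} induces a $^*$-homomorphism from $E\otimes\M_n\otimes\mathcal C$ to $\prod_N(E\otimes\M_n\otimes\M_N)/\bigoplus_N(E\otimes\M_n\otimes\M_N)$, and this preserves the estimates. Lift the entries of $c_s$, and embed $\M_n\otimes\M_N$ unitally in $\Q$ so that $1_m\otimes1$ is sent to $p$.
\end{proof}

\section{Reversible quasidiagonal entropy}\label{sect:rev}

\begin{defn}\label{defn:rev}
Let $A$ be a unital $\C$-algebra, $\tau\in T(A)$, $\cF\subseteq A$ finite and $\eps>0$. An \emph{$(\cF,\eps)$-reversible system} for $\tau$ consists of a finite-dimensional $\C$-algebra $F$, a ucp map $\psi\colon A\to F$ and a cpc map $\varphi\colon F\to M_\tau$ such that, for $a,b\in\cF$,
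\begin{enumerate}[label=(R\arabic*)]
\item $\|\psi(ab)-\psi(a)\psi(b)\|\le\eps$;
\item $\|\varphi\psi(a)-\pi_\tau(a)\|\le\eps$;
\item for every normal trace $\rho$ on $M_\tau$, the functional $\rho\circ\varphi$ is tracial and
\[
|\rho(\varphi(y)\pi_\tau(a))-\rho(\varphi(y\psi(a)))|\le\eps\,\rho(\varphi(y)),\qquad y\in F_+.
\]
\end{enumerate}
We write $\rrq_\tau(\cF,\eps)\in\N\cup\{\infty\}$ for the least rank of such an $F$. The associated entropy \eqref{eq:entropy} is the \emph{reversible quasidiagonal entropy} $\hrq_\tau(\alpha)$.
\end{defn}

If $\tau$ is extremal, then (R3) concerns only $\rho=\tau$. It says that, on $\cF$, the map $\psi$ is close in norm to the adjoint of $\varphi$ for the inner products given by $\tau$ and $\tau\circ\varphi$. Normalising $\tau\circ\varphi$ shows that $\hqd_\tau\le\hrq_\tau$, and (R2) shows that $\h\le\hrq_\tau$ if $\tau$ is faithful.

We say that a trace $\tau'$ \emph{dominates} $\tau$ if $\tau\le K\tau'$ for some constant $K$.

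\begin{lemma}\label{lemma:dom}
\leavevmode
\begin{enumerate}
\item If $\tau'$ dominates $\tau$, then every $(\cF,\eps)$-reversible system for $\tau'$ gives one for $\tau$ with the same $F$ and $\psi$. In particular, $\rrq_\tau\le\rrq_{\tau'}$.
\item If $\tau$ is a convex combination of distinct extremal traces $\tau_1,\dots,\tau_m$, then $\rrq_\tau\le\sum_j\rrq_{\tau_j}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i) we have $z_\tau\le z_{\tau'}$, and we multiply $\varphi$ by $z_\tau$. In (ii), $M_\tau$ is the direct sum of the factors $M_{\tau_j}$ that have nonzero coefficient, and we take the direct sum of the systems.
\end{proof}

The following proposition gives the easier half of Theorem~\ref{thm:A}. As in \cite[Proposition 5.1]{KW}, we discard the blocks on which $\varphi$ is small.

\begin{prop}\label{prop:lower}
For every $d\ge0$ and $\eps>0$ there is $\delta>0$ such that
\[
\rrq_\tau(\cF,\eps)\le r_\dr(d,\cF^+,\delta)
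\]
for every unital $\C$-algebra $A$, every $\tau\in T(A)$ and every test set $\cF\subseteq A$.
\end{prop}

\begin{proof}
Let $(F,\psi,\varphi)$ be a system as in the definition of $r_\dr(d,\cF^+,\delta)$. By the structure theorem for order zero maps \cite{WZ}, the restriction of $\varphi$ to the $i$th block is $h_i\pi_i(\cdot)$, where $h_i=\varphi(1_i)$ and $\pi_i$ is a $^*$-homomorphism into $A^{**}$ commuting with $h_i$. For $a\in\cF$ put $D_i(a)=a-\pi_i\psi_i(a)$. Since $\varphi(1)\le1$,
\begin{multline*}
\sum_iD_i(a)h_iD_i(a)+\varphi\big(\psi(a^2)-\psi(a)^2\big)\\
=a\varphi(1)a-a\,\varphi\psi(a)-\varphi\psi(a)\,a+\varphi\psi(a^2)\le3\delta,
\end{multline*}
and all terms on the left are positive. Also, $\varphi(1-\psi(1))\le\delta$.

Put $\gamma=\delta^{1/2}$ and $q_i=\mathbf 1_{(\gamma,1]}(h_i)$, and let $F'$ be the sum of the blocks with $q_i\ne0$. On the $i$th block we have $\|\varphi(y)\|=\|h_i\|\|y\|$, so the blocks of $F'$ satisfy
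\[
\|q_iD_i(a)\|\le(3\gamma)^{1/2},\quad\|\psi_i(a^2)-\psi_i(a)^2\|\le3\gamma,\quad\|1_i-\psi_i(1)\|\le\gamma.
\]
By the Cauchy--Schwarz inequality for cpc maps, $\|\psi_i(ab)-\psi_i(a)\psi_i(b)\|\le3\gamma$ for $a,b\in\cF$. Define a ucp map $\psi'\colon A\to F'$ by $\psi_i'=\psi_i+\tau(\cdot)(1_i-\psi_i(1))$, and put $\varphi'(y)=\sum_iq_ih_i\pi_i(y_i)$. The elements $h_i$ of any one colour are orthogonal, so $\|\varphi-\varphi'\|\le(d+1)\gamma$. In particular, $F'\neq0$ if $\delta$ is small.

For every trace $\rho$, the functional $\rho\circ\varphi'$ is tracial, and for $y\in F'_+$,
\begin{align*}
|\rho(\varphi'(y)a)-\rho(\varphi'(y\psi(a)))|&=\Big|\sum_i\rho\big(q_ih_i\pi_i(y_i)\cdot q_iD_i(a)\big)\Big|\\
&\le(3\gamma)^{1/2}\rho(\varphi'(y)).
\end{align*}
Thus $(F',\psi',z_\tau\varphi')$ satisfies (R1), (R2) and (R3) with tolerances $6\gamma$, $\delta+(d+2)\gamma$ and $(3\gamma)^{1/2}+\gamma$, respectively.
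\end{proof}

\section{A variational principle for coloured entropy}\label{sect:var}

In this section, $A$ is a simple, separable, unital, nuclear $\C$-algebra with $T(A)\neq\emptyset$. Our aim is a converse to Proposition~\ref{prop:lower}. We first assemble the systems for the individual traces into one with values in $A$. We then replace its map $\varphi$ by two order zero maps, leaving $F$ and $\psi$ unchanged.

\subsection{Gluing over the trace simplex}
For a cp map $\varphi\colon F=\bigoplus_i\M_{k_i}\to A$ and $\tau\in T(A)$, define $\lambda_i(\tau)\ge0$ and $\chi_{i,\tau}\colon A\to\M_{k_i}$ by
\[
\lambda_i(\tau)=k_i^{-1}\tau(\varphi(1_i)),\qquad\Tr(y\chi_{i,\tau}(a))=\tau(\varphi(y)a)\quad(y\in\M_{k_i}).
\]
Factorising the Choi matrix gives finitely many columns $v_{i,s}\in\M_{k_i\times1}(A)$ such that
\begin{equation}\label{eq:kraus}
\varphi(y)=\sum_{i,s}v_{i,s}^*y_iv_{i,s},\quad\text{and then}\quad\chi_{i,\tau}(a)=(\id\otimes\tau)\Big(\sum_sv_{i,s}av_{i,s}^*\Big).
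\end{equation}

\begin{defn}
Let $\cF$ be a test set. An \emph{$(\cF,\delta)$-global system} is a triple $(F,\psi,\varphi)$, with $F$ finite dimensional, $\psi\colon A\to F$ ucp and $\varphi\colon F\to A$ cpc, such that
\begin{enumerate}[label=(G\arabic*)]
\item $\|\psi(a^2)-\psi(a)^2\|\le\delta$ for $a\in\cF$;
\item $\|\varphi\psi(a)-a\|\le\delta$ for $a\in\cF^+$;
\item $\lambda_i(\tau)>0$ and $\|\chi_{i,\tau}(a)-\lambda_i(\tau)\psi_i(a)\|\le\delta\lambda_i(\tau)$ for all $i$, $\tau\in T(A)$ and $a\in\cF^+$.
\end{enumerate}
\end{defn}

The error in (G3) is relative to $\lambda_i(\tau)$, which may be tiny. To absorb additive errors we use a well-known consequence of simplicity.

\begin{lemma}\label{lemma:inner}
For every cp map $\psi\colon A\to\M_k$, the map $a\mapsto\psi(a)\otimes1_A$ is a point-norm limit of finite sums of maps $a\mapsto vav^*$ with $v\in\M_{k\times1}(A)$.
\end{lemma}

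\begin{proof}
The formula $\omega(e_{ij}\otimes a)=\psi(a)_{ij}$ defines a positive functional on $\M_k(A)$. It suffices to approximate $X\mapsto\omega(X)1_A$ by maps $X\mapsto\sum_st_sXt_s^*$ with $t_s\in\M_{1\times k}(A)$, and to take the columns with the same entries as the $t_s$. By the Krein--Milman theorem we may assume that $\omega$ is a pure state.

By excision \cite[Proposition 2.2]{AAP}, there is a positive $e$ of norm one with $\|e(X-\omega(X))e\|\le\eta$ for all $X$ in a given finite set. Put $g=(e-\frac12)_+$. By simplicity, there are rows $r_s$ with $\sum r_sg^2e^2r_s^*=1_A$. Since $g^2\le4g^2e^2$, the rows $t_s=r_sge$ give an error of at most $4\eta$.
\end{proof}

The passage from $A^{**}$ to $A$ in the next proof is the usual convexity argument (cf.\ \cite{BCW}).

\begin{prop}\label{prop:glue}
Let $\cF$ be a test set and $0<\delta\le\frac12$. If $\rrq_\tau(\cF^+,\delta)\le k<\infty$ for all $\tau\in T(A)$, then there is an $(\cF,4\delta)$-global system of rank at most $k$.
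\end{prop}

\begin{proof}
Up to isomorphism, there are finitely many $F$ of rank at most $k$. So the pairs $(F,\psi)$ fall into finitely many classes, within each of which $F$ is fixed and the maps $\psi$ agree up to $\delta$ on $\cF^+$. One of these classes contains, for every trace, the pair of an $(\cF^+,\delta)$-reversible system. Otherwise, we could choose a bad trace for each class, and by Lemma~\ref{lemma:dom}(i) their average would be bad for all classes. We may therefore fix $(F,\psi)$ satisfying (G1) such that, for every $\tau$, some cpc map $\varphi_\tau\colon F\to z_\tau A^{**}$ satisfies (R2) and (R3) on $\cF^+$ with tolerance $2\delta$.

The set $T(A)$ is directed by domination. Let $z=\sup_\tau z_\tau$ and let $\varphi_{\mathrm f}\colon F\to zA^{**}$ be a point-weak$^*$ cluster point of the net $(\varphi_\tau)$. Fix a trace $\tau_0$. As $\pi_{\tau_0}$ is faithful and $A^{**}$ is injective, there is a ucp map $\Theta\colon M_{\tau_0}\to A^{**}$ with $\Theta\circ\pi_{\tau_0}=\id_A$. The cpc map
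\[
\bar\varphi=\varphi_{\mathrm f}+(1-z)\,\Theta\circ\varphi_{\tau_0}\colon F\to A^{**}
\]
satisfies $\|\bar\varphi\psi(a)-a\|\le2\delta$ on $\cF^+$, and it satisfies (R3) with tolerance $2\delta$ for every $\rho\in T(A)$.

Let $\xi=(i,y,a,\pm)$ consist of a block index, a positive $y\in\M_{k_i}$ with $\Tr(y)=1$, an element $a\in\cF^+$ and a sign. For a cp map $\varphi$ from $F$ to $A$ or $A^{**}$, put
\[
\Gamma_\xi(\varphi)=\pm\big(\mathrm{Re}(\varphi(y)a)-k_i^{-1}\Tr(y\psi_i(a))\varphi(1_i)\big)-2\delta k_i^{-1}\varphi(1_i).
\]
This is self-adjoint and depends linearly on $\varphi$. The norm inequality in (G3), with tolerance $2\delta$, says exactly that $\tau(\Gamma_\xi(\varphi))\le0$ for all $\tau$ and $\xi$. By (R3), these inequalities hold for $\bar\varphi$. By the bipolar theorem, $\Gamma_\xi(\bar\varphi)$ therefore lies in the weak$^*$ closure of the cone $\{b\in A_{sa}\mid\tau(b)\le0\text{ for all }\tau\}$.

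Kaplansky's theorem, applied to Choi matrices, shows that $\bar\varphi$ is a point-weak$^*$ limit of cp maps $F\to A$. By the Hahn--Banach theorem, two convex subsets of a Banach space are at distance zero if their weak$^*$ closures in the bidual meet. We apply this in a finite direct sum of copies of $A_{sa}$. For any $\eta>0$, it gives a cp map $\varphi_1\colon F\to A$ with
\[
\|\varphi_1(1)\|\le1+\eta,\qquad\|\varphi_1\psi(a)-a\|\le2\delta+\eta,\qquad\tau(\Gamma_\xi(\varphi_1))\le\eta
\]
for all $a\in\cF^+$, all $\tau$, and all $\xi$ in a prescribed finite set. Since $\xi$ ranges over a compact set and $\|\varphi_1\|$ is bounded, we can arrange this for all $\xi$.

By Lemma~\ref{lemma:inner} and \eqref{eq:kraus}, there is a cp map $\varphi_0\colon F\to A$ whose maps $\chi_{i,\tau}$ are within $\delta/2$ of $\psi_i$ on $\cF^+$. Its numbers $\lambda_i(\tau)$ are then within $\delta/2$ of $1$, so
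\[
\tau(\Gamma_\xi(\varphi_0))\le\delta-2\delta(1-\delta/2)\le-\delta/2.
\]
Choose $0<\kappa\le1$ with $\kappa\|\varphi_0\|\le\delta/2$, and then choose $\varphi_1$ for $\eta=\kappa\delta/2$. The map $\varphi=(1+\delta)^{-1}(\varphi_1+\kappa\varphi_0)$ is cpc and satisfies (G2) and (G3) with tolerance $4\delta$.
\end{proof}

\subsection{Approximate intertwiners}
To turn the tracial inequalities (G3) into operator inequalities, we use a theorem of Ozawa \cite[Theorem 1]{Ozawa13}. Call a convex combination of inner automorphisms an \emph{average}. If every nonzero quotient of a unital $\C$-algebra $B$ has a trace and $\sup_{\tau\in T(B)}|\tau(b)|<\eps$, then the theorem provides an average $T$ with $\|T(b)\|<\eps$.

\begin{lemma}\label{lemma:average}
Let $B$ be a simple, unital $\C$-algebra with a trace, and let $d\in B_+$ be nonzero. Let $X_1,\dots,X_m\in\M_k(B)$ be self-adjoint, with $(\id\otimes\tau)(X_j)$ positive definite for all $j$ and all $\tau\in T(B)$. Then there are finitely many $t_r\in d^{1/2}B$ such that
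\[
\sum_rt_r^*t_r=1,\qquad\sum_rt_rdt_r^*=d,\qquad\sum_r(1\otimes t_r)X_j(1\otimes t_r)^*\ge0\quad\text{for all }j.
\]
\end{lemma}

\begin{proof}
Put $X=X_1\oplus\dots\oplus X_m\oplus d$. By compactness, there is $\eta>0$ with $(\id\otimes\tau)(X)\ge4\eta$ for all $\tau$. We let averages act entrywise on matrices.

If $b\in B_{sa}$ and $\tau(b)>c$ for all $\tau$, then Ozawa's theorem applied to $\|b\|-b$ gives an average $T$ with $T(b)\ge c$. Averages preserve traces and scalar lower bounds. Treating one at a time the members of a sufficiently fine net of scalar unit vectors, we thus find an average $T_0$ with $\xi^*T_0(X)\xi\ge3\eta$ for every scalar unit vector $\xi$.

Dixmier's approximation theorem gives an average $T_1$ on $B^{**}$ and a self-adjoint matrix $Y$ over the centre of $B^{**}$ with $\|T_1T_0(X)-Y\|\le\eta$. Then $\xi^*Y\xi\ge2\eta$ for all $\xi$, so $Y\ge2\eta$ because the centre is commutative. Hence $T_1T_0(X)\ge\eta$. By the theorems of Kaplansky and Hahn--Banach, some average $T=\sum_r\mu_r\Ad u_r$ on $B$ satisfies $T(X)\ge\eta/2$. In particular, $T(d)$ is invertible and $T(X_j)\ge0$. The elements
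\[
t_{r,r'}=(\mu_r\mu_{r'})^{1/2}d^{1/2}u_r^*T(d)^{-1/2}u_{r'}
\]
have the required properties.
\end{proof}

Until the end of Proposition~\ref{prop:orderzero}, we fix test sets $\cF_n$, numbers $\delta_n\to0$ and $(\cF_n,\delta_n)$-global systems $(F_n,\psi_n,\varphi_n)$. The sets $\cF_n$ are unrelated to each other and can have any size. We omit the index $n$ when working with one system, and we write $B=A\otimes\Q\supseteq A$.

For each block of $F$ there is a positive contraction $b_i\in B$ such that
\begin{equation}\label{eq:lebesgue}
\Big|\tau(g(b_i))-\lambda_i(\tau)\int_0^1g\Big|\le\delta\lambda_i(\tau)
\end{equation}
for all $\tau$ and all $g\in C_0(0,1]$ with $0\le g\le1$. Indeed, put $\sigma=\delta\min_\tau\lambda_i(\tau)>0$ and $G(s,t)=(s-t)_+/\max\{s,\sigma\}$. The numbers $\int_0^1g(G(s,t))\,dt$ and $s\int_0^1g$ are equal if $s\ge\sigma$, and both lie in $[0,\sigma]$ otherwise. So we can take $b_i=G(k_i^{-1}\varphi(1_i)\otimes1,1\otimes h)$, where $h\in\Q$ is a positive contraction whose distribution is Lebesgue measure.

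Let $k$ be the rank of $F_n$, put $E_n=\M_{1+k}(B)$, and for $a\in\cF_n$ put $\hat a=a\oplus\psi_n(a)\in E_n$. We view $\M_{k\times1}(B)$ as the lower left corner of $E_n$, so that $[v,\hat a]=va-\psi_n(a)v$ for a column $v$. Let
\[
D\subseteq\prod_n(E_n\otimes\Q)\Big/\bigoplus_n(E_n\otimes\Q)
\]
be the $\C$-algebra of classes of sequences $(x_n)$ with $\max_{a\in\cF_n}\|[x_n,\hat a\otimes1]\|\to0$. The elements $b^{(n)}=0\oplus\bigoplus_i(1_i\otimes b_i)$ commute with $F_n$, and they define a positive contraction $b\in D$. Put $e=1\oplus0$. We identify a projection $p\in\Q$ with $e\otimes p\in D$. Spectral projections of $b$ are taken in $D^{**}$.

\begin{lemma}\label{lemma:compare}
Let $g\in C_0(0,1]$ satisfy $0\le g\le1$ and $I=\int_0^1g>0$, and let $p\in\Q$ be a projection of trace $\mu>0$.
\begin{enumerate}
\item If $\mu<I$, there is $w\in D$ with $w^*w=p$ and $ww^*\le\mathbf 1_{\operatorname{supp}g}(b)$.
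\item If $\mu>I$ and $f\in C_0(0,1]_+$ satisfies $fg=f$, there is $y\in Dp$ with $yy^*=f(b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $n$ and take columns $v_{i,s}$ as in \eqref{eq:kraus}. For $a\in\cF$ put $\Delta_{i,s}(a)=v_{i,s}a-\psi_i(a)v_{i,s}$. By (G2) and the inequality $\psi(a)^2\le\psi(a^2)$,
\[
\sum_{i,s}\Delta_{i,s}(a)^*\Delta_{i,s}(a)=a\varphi(1)a-a\,\varphi\psi(a)-\varphi\psi(a)\,a+\varphi(\psi(a)^2)\le3\delta.
\]
Put $X_i=\sum_sv_{i,s}v_{i,s}^*$ and $Y_i(a)=\sum_s\Delta_{i,s}(a)\Delta_{i,s}(a)^*$. By (G3), the matrix $(\id\otimes\tau)(X_i)=\chi_{i,\tau}(1)$ is within $\delta\lambda_i(\tau)$ of $\lambda_i(\tau)1_i$. By (G1) and (G3),
\begin{align*}
(\id\otimes\tau)(Y_i(a))={}&\chi_{i,\tau}(a^2)-\chi_{i,\tau}(a)\psi_i(a)-\psi_i(a)\chi_{i,\tau}(a)\\
&+\psi_i(a)\chi_{i,\tau}(1)\psi_i(a)\le5\delta\lambda_i(\tau).
\end{align*}
Let $d_i=g(b_i)$ and $\zeta=\delta^{1/2}$. Once $\delta$ is small in terms of $I$ alone, these estimates and \eqref{eq:lebesgue} show that Lemma~\ref{lemma:average} applies to $d_i$ and the elements
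\[
(1+\zeta)1_i\otimes d_i-IX_i,\qquad IX_i-(1-\zeta)1_i\otimes d_i,\qquad\zeta1_i\otimes d_i-IY_i(a)\quad(a\in\cF).
\]
Let $t_{i,r}$ be the elements it provides, and list the columns $I^{1/2}(1_i\otimes t_{i,r})v_{i,s}$ as a finite family $(a_j)$ in $g(b^{(n)})^{1/2}E_ne$. Since $1_i\otimes t_{i,r}$ commutes with $\psi_i(a)$, we obtain
\begin{gather*}
I(1-\delta)e\le\sum_ja_j^*a_j\le Ie,\qquad\Big\|\sum_ja_ja_j^*-g(b^{(n)})\Big\|\le\zeta,\\
\sum_j[a_j,\hat a]^*[a_j,\hat a]\le3\delta,\qquad\sum_j[a_j,\hat a][a_j,\hat a]^*\le\zeta\qquad(a\in\cF).
\end{gather*}

Fix $\theta$ with $\min\{\mu/I,I/\mu\}<\theta<1$. Apply Lemma~\ref{lemma:free} to $(a_j)_j$ and to the finitely many families $([a_j,\hat a])_j$. Put $x_n=\sum_ja_j\otimes c_{j,N}$, with $N$ so large that all the resulting estimates hold up to $1/n$. Then $(x_n)$ defines an element $x\in Dp$ with
\[
x^*x\ge(1-\theta)(I-\mu/\theta)p,\qquad xx^*\ge(1-\theta)(\mu g(b)-I/\theta).
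\]
Moreover, $f_0(b)x=0$ whenever $f_0\in C[0,1]$ and $f_0g=0$.

In case (i), $x^*x$ is invertible in $pDp$, and we take $w=x(x^*x)^{-1/2}$. In case (ii), $z=f(b)^{1/2}x$ satisfies $zz^*\ge(1-\theta)(\mu-I/\theta)f(b)$ with a positive constant, and Lemma~\ref{lemma:polar} gives $y$.
\end{proof}

\subsection{Order zero maps}
We now interlace the spectral projections of $b$ with projections from $\Q$, in the spirit of \cite{CE,RS}. The pieces are chosen with increasing sizes, so no cancellation in $D$ is needed.

\begin{prop}\label{prop:orderzero}
Let $0<\eta<\frac12$. There is a positive contraction $H$ in a unital matrix subalgebra of $\Q$ such that
\begin{equation}\label{eq:H}
|\tau_\Q(\mathbf 1_{(t,1]}(H))-(1-t)|\le\eta,\qquad0\le t\le1,
\end{equation}
and such that, for all large $n$, some cpc order zero map $\Phi_n\colon F_n\to B\otimes\Q$ satisfies $\|\Phi_n\psi_n(a)-a\otimes H\|<3\eta$ for all $a\in\cF_n$.
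\end{prop}

\begin{proof}
Choose $1=t_0>t_1>\dots>t_{J+1}>0$ with $t_J<\eta$ such that the gaps $l_j=t_{j-1}-t_j$ are strictly increasing and less than $\eta$. In a unital matrix subalgebra of $\Q$, choose orthogonal projections $p_1,\dots,p_J$ with traces $\mu_j\in(l_j,l_{j+1})$, and put $H=\sum_jt_jp_j$. If $0\le t<1$ and $j\le J$ is maximal with $t_j>t$, then both $1-t$ and $\mu_1+\dots+\mu_j$ lie in $[1-t_j,1-t_j+\eta]$. This proves \eqref{eq:H}.

Put $P_0=Q_0=0$ and $P_j=\mathbf 1_{[t_j,1]}(b)$ for $j\ge1$. We construct partial isometries $V_1,\dots,V_J\in D$ with orthogonal ranges such that
\[
V_j^*V_j=p_j,\qquad P_j\le Q_j:=\sum_{i\le j}V_iV_i^*\le P_{j+1}.
\]
Suppose that $V_1,\dots,V_{j-1}$ have been found, so that $P_{j-1}\le Q_{j-1}\le P_j$. Choose $\gamma>0$ with $l_j+4\gamma<\mu_j<l_{j+1}-\gamma$. Let $f\colon[0,1]\to[0,1]$ be continuous, equal to $1$ on $[t_j,t_{j-1}]$ and equal to $0$ outside $(t_j-\gamma,t_{j-1}+\gamma)$. The two parts of Lemma~\ref{lemma:compare} give $y,w\in Dp_j$ with
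\[
yy^*=f(b),\qquad w^*w=p_j,\qquad ww^*\le\mathbf 1_{[t_{j+1},t_j-\gamma]}(b).
\]
Put $z=(1-Q_{j-1})y$. As $f(b)$ acts as a unit on $P_j-Q_{j-1}\le P_j-P_{j-1}$, we have
\[
zz^*=(P_j-Q_{j-1})+(1-P_j)f(b)\le\mathbf 1_{(t_j-\gamma,1]}(b).
\]
Hence $w^*z=0$, and $V_j=z+w(p_j-z^*z)^{1/2}$ satisfies $V_j^*V_j=p_j$, $Q_{j-1}V_j=0$ and $P_{j+1}V_j=V_j$. Since $P_jw=0$, the compression of $V_jV_j^*$ by $P_j-Q_{j-1}$ equals that of $zz^*$, which is $P_j-Q_{j-1}$. So $P_j\le Q_j$, and the induction is complete.

Let $V=\sum_jV_j$. Then $VHV^*=\sum_{j<J}(t_j-t_{j+1})Q_j+t_JQ_J$. Replacing each $Q_j$ by $P_j$, and then by $P_{j+1}$, shows that $b-\eta\le VHV^*\le b+\eta$. Consequently,
\begin{equation}\label{eq:VH}
\|V^*(b-\eta)_+V-H\|\le2\eta.
\end{equation}

As $V=(1-e)Ve$, we can lift $V$ to contractions $W_n\in\M_{k\times1}(B\otimes\Q)$. Let $f_1$ be a continuous real function equal to $0$ on $[0,t_J]$ and to $1$ on $[\eta,1]$. Since $VV^*\ge P_J$, the numbers $\theta_n=\|f_1(b^{(n)})(1-W_nW_n^*)f_1(b^{(n)})\|$ tend to $0$. With $c_n=(b^{(n)}-\eta)_+$ and $z_n=c_n^{1/2}W_n$, we have
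\[
(1-\theta_n)c_n\le z_nz_n^*\le c_n.
\]
For large $n$, Lemma~\ref{lemma:polar} gives columns $y_n$ with $y_ny_n^*=c_n$ and $\|y_n-z_n\|\to0$. Define $\Phi_n(x)=y_n^*xy_n$ for $x\in F_n$. This map is cpc, and it has order zero because $y_ny_n^*$ commutes with $F_n$. Since $V\in D$, we have, uniformly in $a\in\cF_n$,
\[
\Phi_n\psi_n(a)=W_n^*c_n\psi_n(a)W_n+o(1)=W_n^*c_nW_n(a\otimes1)+o(1).
\]
Now \eqref{eq:VH} finishes the proof.
\end{proof}

To pass from $\Q$ to $\Z$, we use three known facts.
\begin{enumerate}[label=(Z\arabic*)]
\item For every $m$, there are cpc order zero maps $\Lambda\colon\M_m\to\Z$ with $\tau_\Z(\Lambda(1))$ arbitrarily close to $1$ (see \cite[Lemma 6.1]{SWW}).
\item $\Z$ has stable rank one and strict comparison of positive elements by its trace \cite{Rordam04}.
\item Let $h,h'$ be positive contractions in a unital $\C$-algebra of stable rank one, with $(h-t-r)_+\precsim(h'-t)_+$ and $(h'-t-r)_+\precsim(h-t)_+$ for all $t\ge0$. Then the distance between their unitary orbits is at most $8r$ (\cite{CE}; see also \cite{RS}).
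\end{enumerate}

\begin{theorem}\label{thm:upper}
Suppose in addition that $A$ is $\Z$-stable. For every $\eps>0$ there is $\delta>0$ such that, for all test sets $\cF\subseteq A$,
\[
r_\dr(1,\cF,\eps)\le2\sup_{\tau\in T(A)}\rrq_\tau(\cF^+,\delta).
\]
\end{theorem}

\begin{proof}
Suppose that this fails for some $\eps$, which we may take less than $1$. By Proposition~\ref{prop:glue}, there are $(\cF_n,\delta_n)$-global systems with $\delta_n\to0$ and $r_\dr(1,\cF_n,\eps)>2\operatorname{rank}(F_n)$. Apply Proposition~\ref{prop:orderzero} with $\eta=\eps/127$, fix a large $n$, and drop it from the notation. The cone over $F$ is projective, so after a small perturbation $\Phi$ takes values in $A\otimes\M_m$ for a unital matrix subalgebra $\M_m\subseteq\Q\otimes\Q$ containing $1\otimes H$. We write $H$ for this element as well.

Take $\Lambda$ as in (Z1) with $\tau_\Z(\Lambda(1))>1-\eta^2$, and put $h=\Lambda(H)$. By the structure of order zero maps, $h$ is distributed as the product of independent random variables with the distributions of $\Lambda(1)$ and $H$. The first of these is less than $1-\eta$ with probability at most $\eta$. Hence $h$ satisfies \eqref{eq:H} with $\tau_\Z$ and $3\eta$ in place of $\tau_\Q$ and $\eta$, and therefore so does $1-h$. By (Z2), we may apply (Z3) with $r=7\eta$. This gives a unitary $u\in\Z$ with $\|h+uhu^*-1\|<57\eta$.

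The maps $\varphi^{(0)}=(\id_A\otimes\Lambda)\circ\Phi$ and $\varphi^{(1)}=\Ad(1\otimes u)\circ\varphi^{(0)}$ are cpc order zero \cite[Corollary 4.3]{WZ}, and
\[
\|\varphi^{(0)}\psi(a)+\varphi^{(1)}\psi(a)-a\otimes1\|\le63\eta,\qquad a\in\cF.
\]
The case $a=1$ shows that $(x,y)\mapsto(1+63\eta)^{-1}(\varphi^{(0)}(x)+\varphi^{(1)}(y))$ is contractive on $F\oplus F$. Compose it with an isomorphism $A\otimes\Z\to A$ that sends $a\otimes1$ to within $\eta$ of $a$ for $a\in\cF$, which exists as $\Z$ is strongly self-absorbing. Together with $\psi\oplus\psi$, this shows that $r_\dr(1,\cF,127\eta)\le2\operatorname{rank}(F)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Put $r_*=\sup_\tau\rrq_\tau$ and let $h_*(\alpha)$ be the associated entropy. If $\dr(A)=\infty$, then $r_\dr(1,\cF,\eps)=\infty$ for some test set $\cF$ and some $\eps$, so $h_*(\alpha)=\infty=\h_\dr(\alpha)$ by Theorem~\ref{thm:upper}. If $\dr(A)<\infty$, then $r_*$ is finite by Proposition~\ref{prop:lower}, so $\dr(A)\le1$ by Theorem~\ref{thm:upper}. As $A$ is not AF, $\dr(A)=1$ \cite[Example 4.1]{KW}. In both results $\delta$ is independent of the test set, so we can apply them to all the sets $\cF^\alpha_n$ at once. This gives $\h_\dr(\alpha)=h_*(\alpha)$.

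Clearly $\hrq_\tau(\alpha)\le h_*(\alpha)$ for all $\tau$. The value $h_*(\alpha)$ is computed from the values of $r_*$ at countably many pairs $(\cF,\eps)$, and each of these values is a supremum over countably many traces. A convex combination $\tau$ of all these traces, with positive coefficients, dominates each of them. By Lemma~\ref{lemma:dom}(i), $\rrq_\tau=r_*$ at all of these pairs, so $\hrq_\tau(\alpha)=h_*(\alpha)$. The final assertion follows from Lemma~\ref{lemma:dom}(ii).
\end{proof}

\begin{rmk}
Let $\h_{\dr,d}$ be the entropy associated with $r_\dr(d,\cdot,\cdot)$, as in \cite[Remark 5.7]{JN}. The same proof gives $\h_{\dr,d}(\alpha)=\max_\tau\hrq_\tau(\alpha)$ for every $d\ge1$, whether or not $A$ is AF. For these algebras, allowing more than two colours therefore never lowers the entropy.
\end{rmk}

\section{Inner automorphisms with infinite entropy}\label{sect:inner}

The lower bounds in \cite{Kerr07,JN} come from copies of $\ell_1^n$ along an orbit. Ours use matrix coefficients, and only sixteen points of the orbit at a time.

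\begin{lemma}\label{lemma:symmetries}
For every $n\in\N$ there are $N_n\in\N$ and symmetries $s_{1,n},\dots,s_{16,n}\in\M_{N_n}$ of trace zero such that $\|\sum_{l=1}^{16}a_l\otimes s_{l,n}\|\le9$ for all contractions $a_l\in\M_k$, where $k=2^{n^2}$.
\end{lemma}

\begin{proof}
Let $\lambda_1,\dots,\lambda_{16}$ be the canonical generators of $\C_r(\mathbb F_{16})$. For unitaries $a_l\in\M_k$, Fell's absorption principle and \cite{AO} give
\[
\Big\|\sum a_l\otimes\lambda_l\Big\|=\Big\|\sum\lambda_l\Big\|=2\sqrt{15}<8.
\]
By convexity, the upper bound holds for contractions. Using Theorem~\ref{thm:HT}, lift each $\lambda_l$ to a sequence of unitary matrices. By compactness of the unit ball of $\M_k$, sufficiently late terms $u_l$ of these sequences satisfy $\|\sum a_l\otimes u_l\|\le9$ for all contractions $a_l\in\M_k$. Taking adjoints, so do the $u_l^*$. Put $s_{l,n}=\left(\begin{smallmatrix}0&u_l\\u_l^*&0\end{smallmatrix}\right)$.
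\end{proof}

We fix these symmetries. Writing $\bar s$ for the entrywise complex conjugate of $s$, we have
\begin{equation}\label{eq:16}
\Big\|\sum_{l=1}^{16}\bar s_{l,n}\otimes s_{l,n}\Big\|=16,
\end{equation}
because every summand fixes the vector $\sum_i\xi_i\otimes\xi_i$, where $(\xi_i)$ is the standard basis. For an endomorphism $\beta$ of a unital $\C$-algebra $A$ and a contraction $x\in A$, put
\[
\nu_n(\beta,x)=\Big\|\sum_{l=1}^{16}\beta^{ln}(x)\otimes s_{l,n}\Big\|.
\]

\begin{lemma}\label{lemma:infinite}
If $\nu_n(\beta,x)>13$ for infinitely many $n$, then $\h(\beta)=\infty$.
\end{lemma}

\begin{proof}
If a system $(F,\psi,\varphi)$ shows that $\rcp(\{x\}^\beta_{16n+1},\frac14)\le2^{n^2}$, then
\[
\nu_n(\beta,x)\le\frac{16}4+\Big\|\sum_l\psi(\beta^{ln}(x))\otimes s_{l,n}\Big\|\le13.
\]
Hence $\log\rcp(\{x\}^\beta_{16n+1},\frac14)>n^2\log2$ for infinitely many $n$.
\end{proof}

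\begin{proof}[Proof of Theorem~\ref{thm:B}]
(i) Put $m_n=8N_n$ and $x_n=\bigoplus_{l=1}^{16}\bar s_{l,n}\in\M_{2m_n}$. Let $w_n$ be the unitary that permutes the sixteen summands cyclically, so that the last diagonal block of $w_n^lx_nw_n^{-l}$ is $\bar s_{l,n}$. Choose a unitary $u_n$ with $u_n^n=w_n$ and $\|u_n-1\|\le\pi/n$. Since $x_n$ is a symmetry of trace zero, we may identify $\M_{2m_n}$ with $\M_2\otimes\M_{m_n}$ in such a way that $x_n=\mathrm{diag}(1,-1)\otimes1$.

Let $C$ be the unitisation of the $c_0$-direct sum $\bigoplus_n\M_{m_n}$. The type $\mathrm I$ algebra $\M_2\otimes C$ contains $u=(u_n)_n$ and $x=(x_n)_n$. Compressing to the last diagonal block of the $n$th summand and using \eqref{eq:16}, we get $\nu_n(\Ad u,x)=16$ for all $n$. By Lemma~\ref{lemma:infinite}, $\Ad u$ has infinite entropy on $\M_2\otimes C$, and on every $\C$-algebra containing it unitally.

(ii) Write $\M_{m_n}\oplus\mathbb Ce_n\subseteq\M_{m_n+1}$, with $e_n$ a projection of rank one. Embed $C$ unitally in $U=\bigotimes_n\M_{m_n+1}$ by sending $y\in\M_{m_n}$ to $e_1\otimes\dots\otimes e_{n-1}\otimes y\otimes1\otimes\cdots$. A unital $\Q$-stable algebra $A$ can be written as $B\otimes\M_2\otimes U$, and so contains $u$. By (i), $\alpha=\Ad u$ satisfies $\h_\dr(\alpha)\ge\h(\alpha)=\infty$.

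Let $A_j=B\otimes\M_2\otimes\bigotimes_{n\le j}\M_{m_n+1}$, and let $E_j\colon A\to A_j$ be the slice map given by the product of the states supported on $e_n$, for $n>j$. The $n$th summand of $\M_2\otimes C$ lies in $A_j$ if $n\le j$, and $E_j$ vanishes on it if $n>j$. Hence $u$, as well as $A_j$, lies in the multiplicative domain of $E_j$. Moreover, $v=E_j(u)$ is a unitary in a finite-dimensional subalgebra.

Let $\tau$ be a quasidiagonal trace, $\cF\subseteq A_j$ finite and $\eps>0$. The set $K=\{v^iav^{-i}\mid a\in\cF,\ i\ge0\}$ is totally bounded. So there is a single system $(F,\psi,\tau_F)$ that satisfies the conditions defining $\rqd_\tau$ on all of $K$, with tolerance $\eps$. For $a\in\cF$, the element $\alpha^i(a)$ lies in the multiplicative domain of $E_j$, and
\[
E_j(\alpha^i(a))=v^iav^{-i},\qquad\tau(v^iav^{-i})=\tau(a)=\tau(\alpha^i(a)).
\]
Thus $(F,\psi\circ E_j,\tau_F)$ shows that $\rqd_\tau(\cF^\alpha_n,\eps)\le\operatorname{rank}(F)$ for every $n$. Since $\bigcup_jA_j$ is dense and $\alpha$ is isometric, $\rqd_\tau(\cF^\alpha_n,\eps)$ is bounded in $n$ for every finite $\cF\subseteq A$ and every $\eps>0$. Therefore $\hqd_\tau(\alpha)=0$.
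\end{proof}

\begin{rmk}\label{rmk:gap}
The tensor product of an irrational rotation algebra with $\Q$ has a unique trace and nonzero $K_1$, and it satisfies all the hypotheses of \cite[Theorem A]{JN}. By Theorem~\ref{thm:B}(ii), the conclusion fails for it. In the proof of that result \cite[Theorem 5.5]{JN}, the decomposable rank of an orbit segment of length $n$ is bounded in terms of quasidiagonal ranks for a finite set $\cG_k$ and tolerance $1/k$. The index $k$ is chosen after $n$ and depends on it, but the last step lets $n\to\infty$ with $k$ fixed. The inequality $\hqd_\tau\le\h_\dr$ of \cite[Proposition 5.3]{JN} is not affected.
\end{rmk}

\section{Generic values of entropy}\label{sect:typical}

In this section, $A$ is simple, separable, unital and infinite dimensional, and $\cH$ is a separable, infinite-dimensional Hilbert space. Every unital representation of $A$ is faithful and has no nonzero compact operator in its range. By Voiculescu's theorem \cite{Voiculescu76}, any two unital representations of $A$ on $\cH$ are therefore approximately unitarily equivalent. For $\alpha\in\End_1(A)$, we write $[\alpha]$ for the closure of $\{\Ad u\circ\alpha\mid u\in\cU(A)\}$, which is the approximate unitary equivalence class of $\alpha$.

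To imitate the example of Section~\ref{sect:inner} near a given endomorphism, we need to steer its iterates independently of one another. The next two lemmas adapt to endomorphisms the method of \cite{FKK,KOS} for moving irreducible representations by approximately inner automorphisms.

\begin{lemma}\label{lemma:lift}
Let $\rho$ be a direct sum of $m$ pairwise inequivalent irreducible representations of $A$ on $\cH$, and put $M=\rho(A)''=\cB(\cH)^{\oplus m}$. Let $\cG\subseteq A$ be finite, and let $Y\in M$ be a unitary with $\|[Y,\rho(a)]\|<\delta$ for $a\in\cG$. Then $Y$ lies in the strong closure of
\[
\{\rho(u)\mid u\in\cU(A),\ \|[u,a]\|\le4\delta\text{ for }a\in\cG\}.
\]
\end{lemma}

\begin{proof}
Suppose first that $Y$ is a symmetry, and regard $M$ as a summand of $A^{**}$. By Kaplansky's theorem, there are self-adjoint contractions $h_\lambda\in A$ converging strongly to $Y$, and elements $c_{\lambda,a}\in A$ of norm at most $\|[Y,a]\|$ converging strongly to $[Y,a]$. Then $[h_\lambda,a]-c_{\lambda,a}\to0$ weakly in $A$. After passing to convex combinations, we may assume that $\|[h_\lambda,a]\|<\delta$ for $a\in\cG$. The unitaries $u_\lambda=\exp(\frac{\pi i}2(1-h_\lambda))$ satisfy $\|[u_\lambda,a]\|\le2\delta$, and $\rho(u_\lambda)\to Y$ strongly.

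Now let $Y$ be arbitrary. As $\rho$ is approximately unitarily equivalent in $M$ to its infinite repeat, there is a unital $^*$-homomorphism $\tilde\rho\colon A\to M$, as close to $\rho$ on $\cG$ as we wish, whose range commutes with a unital normal copy of $\cB(\ell^2)$ in $M$. In this copy, take isometries $S_j,T_j$ with $S_jS_j^*+T_jT_j^*=1$ such that $S_j$ fixes the first $j$ basis vectors. The symmetries
\[
S_jYT_j^*+T_jY^*S_j^*\qquad\text{and}\qquad S_jT_j^*+T_jS_j^*
\]
have commutators with $\tilde\rho(a)$ of norm $\|[Y,\tilde\rho(a)]\|$ and $0$, respectively. So the first paragraph applies to both. Their product $S_jYS_j^*+T_jY^*T_j^*$ converges strongly to $Y$.
\end{proof}

\begin{lemma}\label{lemma:chain}
Let $\alpha\in\End_1(A)$ and $m\in\N$. Every neighbourhood of $\alpha$ contains some $\beta\in[\alpha]$ for which there is a representation $\sigma$ on $\cH$ such that $\sigma,\sigma\beta,\dots,\sigma\beta^m$ are irreducible and pairwise inequivalent.
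\end{lemma}

\begin{proof}
Since $A$ is not type $\mathrm I$, Glimm's theorem provides pairwise inequivalent irreducible representations $\sigma_0,\dots,\sigma_m$ on $\cH$. Put $\rho=\sigma_0\oplus\dots\oplus\sigma_{m-1}$, $\rho'=\sigma_1\oplus\dots\oplus\sigma_m$ and $M=\cB(\cH)^{\oplus m}$. Let $\cG_1\subseteq\cG_2\subseteq\cdots$ be finite sets with dense union in $A$, and let $\delta_i=2^{-i}\delta$, where $\cG_1$ and $\delta>0$ are arbitrary. Voiculescu's theorem gives unitaries $W_i\in M$ with
\[
\|W_i\rho'(a)W_i^*-\rho\alpha(a)\|<\delta_i,\qquad a\in\cG_i.
\]
In particular, $\|[W_iW_{i+1}^*,\rho\alpha(a)]\|<2\delta_i$ for $a\in\cG_i$.

Fix a complete metric for the strong topology on $\cU(M)$. Starting from $v_1=1$, we define unitaries $v_{i+1}=v_iu_i$ in $A$, and we write $Z_i=\rho(v_i)W_i$. By Lemma~\ref{lemma:lift}, we can choose $u_i$ with $\|[u_i,\alpha(a)]\|\le8\delta_i$ for $a\in\cG_i$, and with $\rho(u_i)$ so close to $W_iW_{i+1}^*$ that $Z_{i+1}$ is within $2^{-i}$ of $Z_i$.

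Then $\Ad v_i\circ\alpha$ converges to some $\beta\in[\alpha]$ that is within $8\delta$ of $\alpha$ on $\cG_1$, and $Z_i$ converges to a unitary $Z\in M$. Since $\|Z_i\rho'(a)Z_i^*-\rho(v_i\alpha(a)v_i^*)\|\to0$ for all $a$, we obtain $\rho\beta=\Ad Z\circ\rho'$. Hence $\sigma_j\beta$ is equivalent to $\sigma_{j+1}$ for $j<m$, and we take $\sigma=\sigma_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Fix a self-adjoint contraction $x\in A$ whose spectrum contains $1$ and $-1$. The sets
\[
\mathcal E_j=\{\beta\in\End_1(A)\mid\nu_n(\beta,x)>13\text{ for some }n\ge j\}
\]
are open. By Lemma~\ref{lemma:infinite}, all three entropies are infinite on $\mathcal E=\bigcap_j\mathcal E_j$. We claim that every $\alpha\in\End_1(A)$ lies in the closure of $\mathcal E_j\cap[\alpha]$.

Let $n\ge j$. Take $\beta$ near $\alpha$, and $\sigma$, as in Lemma~\ref{lemma:chain} with $m=16n$, and write $\sigma_t=\sigma\beta^t$. The essential spectrum of each $\sigma_t(x)$ contains $\pm1$. So there are isometries $V_l\colon\mathbb C^{N_n}\to\cH$ with
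\[
\|V_l^*\sigma_{ln}(x)V_l-\bar s_{l,n}\|<\tfrac1{16},\qquad1\le l\le16.
\]
Let $V_0\colon\mathbb C^{N_n}\to\cH$ be any isometry. Choose self-adjoint $h_l\in\cB(\cH)$ with $\|h_l\|\le\pi/n$ and $e^{inh_l}V_l=V_{l-1}$. The representations $\sigma_t$ are irreducible and pairwise inequivalent. Hence Kaplansky's theorem gives a net of unitaries $v=e^{ih}\in A$, with $\|h\|\le\pi/n$, along which $\sigma_t(v)\to e^{ih_l}$ strongly whenever $(l-1)n\le t<ln$.

The endomorphism $\gamma=\Ad v\circ\beta\in[\alpha]$ satisfies
\[
\sigma\gamma^{ln}(x)=\Ad\big(\sigma_0(v)\sigma_1(v)\cdots\sigma_{ln-1}(v)\big)(\sigma_{ln}(x)).
\]
The unitary in this formula converges strongly to $e^{inh_1}\cdots e^{inh_l}$, which carries $V_l$ to $V_0$. So, far enough along the net, $\|V_0^*\sigma\gamma^{ln}(x)V_0-\bar s_{l,n}\|<\frac1{16}$ for all $l$. By \eqref{eq:16}, $\nu_n(\gamma,x)>15$, and so $\gamma\in\mathcal E_j$. Since $\|\gamma-\beta\|\le2\pi/n$ and $n$ can be taken arbitrarily large, the claim follows.

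Each class $[\alpha]$ is closed and equals $[\alpha']$ for all $\alpha'\in[\alpha]$. So the claim and Baire's theorem show that $\mathcal E\cap[\alpha]$ is dense in $[\alpha]$. As $\mathcal E_j$ is open, the claim also shows that every $\alpha$ is a limit of elements of $\mathcal E_j$ of the form $\Ad u\circ\alpha$. These are automorphisms if $\alpha$ is one. Thus $\mathcal E_j\cap\Aut(A)$ is open and dense in $\Aut(A)$, and Baire's theorem applies again.
\end{proof}

\section{Open questions}\label{sect:questions}

The following problems are not settled by our results.
\begin{enumerate}[label=(\arabic*)]
\item In Theorem~\ref{thm:A}, is $\h_\dr(\alpha)$ the supremum of $\hrq_\tau(\alpha)$ over the extremal traces when there are infinitely many of them? The trace produced by our proof is in general not extremal.
\item For simple $A$ we have $\h\le\hrq_\tau\le\h_\dr$. Can either inequality be strict when $\dr(A)<\infty$? This refines Question (1) of \cite[Section 7]{JN}.
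\item Is there an analogue of Theorem~\ref{thm:A} for $\h_\nuc$? By Theorem~\ref{thm:B}(ii), it cannot be based on the amenable entropy proposed in \cite[Remark 5.2]{JN}, since that quantity is at most $\hqd_\tau$.
\end{enumerate}

\end{document}
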